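# A short proof of the homogenization theorem for iterated random singular integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astala, Rohde, Saksman and Tao proved that iterated singular integrals of rapidly oscillating random functions converge weakly to a deterministic limit, at a polynomial rate. We give a short proof of their theorem in full generality. We show that, up to a polynomially small error, finite sums of products of a slowly varying envelope and an approximately local stationary field are preserved by multiplication and by singular integrals. The only substantial result used is the classical Calderón–Zygmund $L^p$ theorem. The proof also gives a formula for the limit.

## 1. The theorem

### Setting

The definitions are those of [ARST]. Put $Q=[0,1)^d$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\Delta_hf=f(\cdot+h)-f$. Let $\omega=(\omega_n)_{n\in\mathbb Z^d}$ be independent samples from a probability space $\Omega$. For a possibly random function $u$ on $\mathbb R^d$, write
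$$\|u\|_p=\Big(\mathbb E\int_{\mathbb R^d}|u|^p\Big)^{1/p},$$
and write $\|u\|_{L^p}$ for the norm in the space variable alone.

Unless stated otherwise, $1<p<\infty$ and $0<\delta<1$. Implied constants and the exponents $\alpha,\varepsilon\in(0,1)$ may change from line to line. They may depend on $p$ and on the fixed functions and operators, but never on the scales $\delta,r,R,h$.

* An *envelope* is a deterministic function $f$ such that, for every $p$, we have $f\in L^p$ and $\|\Delta_hf\|_p\lesssim|h|^\alpha$. For $|h|\ge1$ this bound is automatic.
* A function $g:\mathbb R^d\times\Omega\to\mathbb C$ is *localized* if $\langle x\rangle^Ng\in L^p(\mathbb R^d\times\Omega)$ for all $N$ and $p$.
* A family of random functions $e_\delta$ is *negligible* if $\|e_\delta\|_p\lesssim\delta^\varepsilon$ for every $p$. We write $u_\delta\approx v_\delta$ if $u_\delta-v_\delta$ is negligible.
* A *stochastic multiscale function* is a negligible family plus a finite sum of terms
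$$(f\otimes_\delta g)(x)=\sum_{n\in\mathbb Z^d}[f]_\delta(n)\,g(x/\delta-n,\omega_n),\qquad [f]_\delta(n)=\int_Qf(\delta(n+s))\,ds,$$
where $f$ is an envelope and $g$ is localized.
* A *singular integral* is an operator $Tu=\mathrm{p.v.}\,K*u$, where $K$ is smooth off the origin, homogeneous of degree $-d$, and of mean zero on the unit sphere.

Operators and multipliers act from right to left.

**Theorem 1** ([ARST, Theorems 1.1 and 3.8, Corollary 3.9]). *Let $\mu^{(1)}_\delta,\dots,\mu^{(m)}_\delta$ be stochastic multiscale functions, let $T_1,\dots,T_{m-1}$ be singular integrals, and put*
$$h_\delta=\mu^{(m)}_\delta T_{m-1}\mu_\delta^{(m-1)}\cdots T_1\mu^{(1)}_\delta .$$
*There is a deterministic function $h_0$, lying in every $L^p$, such that the following hold.*

**(a)** *$\sup_\delta\|h_\delta\|_p<\infty$ for every $p$.*

**(b)** *There is $\varepsilon>0$ such that, for every $\varphi\in C_c^\infty(\mathbb R^d)$,*
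$$\mathbb P\Big(\Big|\int(h_\delta-h_0)\varphi\Big|\ge\delta^\varepsilon\Big)\le C_\varphi\,\delta^\varepsilon .$$

**(c)** *For every $p$ and every $\varphi\in L^{p'}$, we have $\int h_\delta\varphi\to\int h_0\varphi$ in probability as $\delta\to0$. For each $\lambda\in(0,1)$, almost surely $h_{\lambda^j}\to h_0$ weakly in every $L^p$ as $j\to\infty$.*

### Previous work

The only proof of Theorem 1 that I know is the original one [ARST, §§2–4]. It first develops a calculus of deterministic multiscale functions. It then expands $h_\delta$ over $m$-tuples of lattice sites and treats the variance and the mean separately. The variance requires weighted kernel estimates. The mean requires colourings that record coincidences among the sites, inclusion–exclusion, and inductions over "split" and "non-split" colourings.

The main application is to the Beltrami equation. Ivrii and Marković [IM] treated special cases of that application geometrically, also allowing degenerate coefficients, and Iofin [Io] extended their method. Those arguments do not address iterated singular integrals. Related multilinear expressions occur in Bourgain's approach to elliptic homogenization; see [DLP].

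### What is new

The contribution is the proof. Its centre is the formula
$$T(fG_\delta)\approx M(G)\,Tf+f\,(\mathcal TG)_\delta .$$
Here $G_\delta$ is a rescaled stationary field, $M(G)$ is its mean, and $\mathcal TG$ is a field *in the same class as $G$*. The formula can therefore be iterated, and the case of $m$ factors reduces to the case of one.

The proof (§§2–5) rests on two lemmas and one proposition. Each concerns one field and at most one singular integral. There are no sums over tuples of sites, no combinatorics, and no reduction to compact supports. Independence is used once, to bound the variance of an average over a cube.

We also obtain a strong expansion (11) of $h_\delta$ and a formula (12) for $h_0$. Section 6, which is not needed for Theorem 1, uses the latter to recover the quasiconformal application of [ARST] with an explicit limiting dilatation.

The ingredients have classical sources. Proving closure under products and singular integrals is the strategy of [ARST, §2] in the deterministic case; we enlarge the random class so that the same strategy works. Products of slow functions and stationary fields are the usual two-scale ansatz [BMW], and a periodic analogue of the formula for fractional gradients appears in [Do]. Randomizing the origin of the lattice is a standard device. Approximation by finite-range functions of independent variables goes back at least to Ibragimov [Ib]. The operator $\mathcal T$ is an ergodic singular integral in the sense of Cotlar [Co], and the proof of (7) is Calderón's transference argument [Ca].

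## 2. Stationary fields and their averages

A *field* is a measurable function $G(y)=G(y,\omega)$, $y\in\mathbb R^d$, such that
$$G(y+n,\omega)=G\big(y,(\omega_{k+n})_k\big)\qquad(n\in\mathbb Z^d)$$
and such that
$$[G]_p:=\Big(\mathbb E\int_Q|G|^p\Big)^{1/p}<\infty\qquad(1\le p<\infty).$$
Fields that agree almost everywhere are identified. The *mean* of $G$ is $M(G)=\mathbb E\int_QG$. The functions $\mathbb EG(y)$ and $\mathbb E|G(y)|^p$ are $\mathbb Z^d$-periodic, so all translations preserve $M$ and $[\,\cdot\,]_p$.

A field has *range $R$* if, for almost every $y$, the variable $G(y)$ depends only on those $\omega_n$ with $|n-y|\le R$.

**Definition.** A field $G$ belongs to $\mathcal A$ if there are fields $G^R$ of range $R$, for $R\ge1$, such that $[G-G^R]_p\lesssim R^{-\varepsilon}$ for every $p$.

Only large $R$ matter here, and allowing range $2R$ gives the same class. By Hölder's inequality, $\mathcal A$ is an algebra. It contains the constants.

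Let $\tau$ be uniformly distributed on $Q$ and independent of $\omega$. From now on $\mathbb E$ includes the average over $\tau$. For a field $G$ put
$$G_\delta(x)=G(x/\delta+\tau).$$
By periodicity, $\mathbb E|G_\delta(x)|^p=[G]_p^p$ for every $x$. Hence, for deterministic $f$ and $1\le p<\infty$,
$$\|fG_\delta\|_p=\|f\|_p\,[G]_p, \tag{1}$$
$$\big\|(f(\cdot+h)-f)\,G_\delta(\cdot+h)\big\|_p=\|\Delta_hf\|_p\,[G]_p. \tag{2}$$
These exact identities are the reason for introducing $\tau$.

Define the averaging operator $A_ru(x)=\int_Qu(x+rs)\,ds$.

**Lemma 2.** *Let $G\in\mathcal A$ and $1\le p<\infty$. Let $f\in L^p$ satisfy $\|\Delta_hf\|_p\lesssim|h|^\alpha$. Then for all integers $r\ge1$,*
$$\|A_{\delta r}(fG_\delta)-M(G)f\|_p\lesssim r^{-\varepsilon}+(\delta r)^\alpha, \tag{3}$$
*where $\varepsilon$ depends only on $G$ and $p$. If $p=1$, then also*
$$\mathbb E\Big|\int fG_\delta-M(G)\int f\Big|\lesssim\delta^{\min(\varepsilon,\alpha)/2}. \tag{4}$$

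*Proof.* Let $R=\sqrt r$ and $H=G^R$. Since $r$ is an integer, $\mathbb EA_rH(y)=M(H)$ for every $y$. The variables $H(z)$ and $H(z')$ are independent when $|z-z'|>2R$. Therefore
$$\operatorname{Var}A_rH(y)\le r^{-2d}\iint_{\substack{z,z'\in y+rQ\\|z-z'|\le2R}}\frac{\mathbb E|H(z)|^2+\mathbb E|H(z')|^2}{2}\,dz\,dz'\lesssim(R/r)^d\,[H]_2^2 .$$
It follows that
$$[A_rG-M(G)]_2\le2[G-H]_2+[A_rH-M(H)]_2\lesssim r^{-\varepsilon}.$$
Also $[A_rG-M(G)]_q\le2[G]_q$ for every $q$. Hölder's inequality then gives $[A_rG-M(G)]_p\lesssim r^{-\varepsilon}$, with a new $\varepsilon$.

By (2) and Minkowski's inequality,
$$\|A_{\delta r}(fG_\delta)-f\,(A_rG)_\delta\|_p\le[G]_p\int_Q\|\Delta_{\delta rs}f\|_p\,ds\lesssim(\delta r)^\alpha .$$
Together with (1), applied to the field $A_rG-M(G)$, this proves (3). For (4), take $r=\lceil\delta^{-1/2}\rceil$ and use $\int A_{\delta r}u=\int u$. ∎

## 3. One singular integral

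Split $T=S_R+L_R$ into a short-range and a long-range part, where $L_R$ is convolution with $K_R=K1_{\{|z|>R\}}$. We use the following form of the Calderón–Zygmund theorem [St, Chapter II, Theorem 3].

> For $1<p<\infty$, the operators $T$ and $L_R$ are bounded on $L^p(\mathbb R^d)$, uniformly in $R>0$. For each $u\in L^p$, we have $L_Ru\to Tu$ in $L^p$ as $R\to0$.

Taking expectations gives, for random functions,
$$\|Tu\|_p+\|L_Ru\|_p+\|S_Ru\|_p\lesssim\|u\|_p. \tag{5}$$

The distributional gradient of $K_R$ is a measure of mass at most $\int_{|z|>R}|\nabla K|+\int_{|z|=R}|K|\lesssim1/R$. Hence $\|\Delta_hK_R\|_{L^1}\lesssim|h|/R$, and Young's inequality gives
$$\|L_R(u-A_ru)\|_p\lesssim(r/R)\,\|u\|_p\qquad(r,R>0). \tag{6}$$

The kernel of $S_R$ is supported in the ball $B_R=\{|z|\le R\}$. So $S_R$ acts on $L^p_{\rm loc}$, as the limit as $t\to0$ of convolution with $K1_{\{t<|z|\le R\}}$. It maps fields to fields, increases their range by at most $R$, and satisfies
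$$[S_RG]_p\lesssim[G]_p. \tag{7}$$
To see (7), apply (5) to $u=1_{B_{2R}}G(\cdot+\tau)$. On $B_R$ we have $S_Ru=(S_RG)(\cdot+\tau)$, so $|B_R|\,[S_RG]_p^p\lesssim|B_{2R}|\,[G]_p^p$.

**Proposition 3.** *Let $G\in\mathcal A$. The limit $\mathcal TG=\lim_{R\to\infty}S_RG$ exists in every norm $[\,\cdot\,]_p$ and belongs to $\mathcal A$. For every envelope $f$,*
$$T(fG_\delta)\approx M(G)\,Tf+f\,(\mathcal TG)_\delta. \tag{8}$$

*Proof.* Since $S_R1=0$, the statement holds for constant $G$. We may therefore assume $M(G)=0$. Let $u=fG_\delta$, $R\ge1$ and $r=\lceil\sqrt R\,\rceil$.

The long-range part of $Tu$ is small. By (5), (3) and (6),
$$\|L_{\delta R}u\|_p\le\|L_{\delta R}A_{\delta r}u\|_p+\|L_{\delta R}(u-A_{\delta r}u)\|_p\lesssim r^{-\varepsilon}+(\delta r)^\alpha+r/R .$$

In the short-range part we can pull out $f$. Homogeneity of $K$ gives $S_{\delta R}G_\delta=(S_RG)_\delta$, so
$$\big(S_{\delta R}u-f\,(S_RG)_\delta\big)(x)=\int_{|z|\le\delta R}K(z)\,\big(f(x-z)-f(x)\big)\,G_\delta(x-z)\,dz .$$
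By (2), this integral converges absolutely in the norm $\|\cdot\|_p$, so no principal value is needed. Its norm is $\lesssim\int_{|z|\le\delta R}|z|^{\alpha-d}\,dz\lesssim(\delta R)^\alpha$.

Adding the two parts, we obtain, for all $R\ge1$ and $0<\delta<1$,
$$\|T(fG_\delta)-f\,(S_RG)_\delta\|_p\lesssim R^{-\varepsilon}+(\delta R)^\alpha. \tag{9}$$

All three assertions follow from (9). Fix any nonzero envelope $f$ and apply (9) at two radii $R\le R'$. By (1),
$$\|f\|_p\,[S_RG-S_{R'}G]_p\lesssim R^{-\varepsilon}+(\delta R')^\alpha .$$
The left side does not depend on $\delta$. Letting $\delta\to0$ shows that $S_RG$ is Cauchy as $R\to\infty$, and that its limit satisfies
$$[\mathcal TG-S_RG]_p\lesssim R^{-\varepsilon}. \tag{10}$$

By (7) and (10), $[\mathcal TG-S_RG^R]_p\lesssim R^{-\varepsilon}$. Since $S_RG^R$ has range $2R$, we get $\mathcal TG\in\mathcal A$.

Finally, for an arbitrary envelope $f$, (8) follows from (9), (10) and (1) with $R=\delta^{-1/2}$. ∎

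## 4. A class closed under all the operations

Let $\mathcal E$ be the class of families $u_\delta$ such that
$$u_\delta\approx\sum_if_i\,(G_i)_\delta$$
for finitely many envelopes $f_i$ and fields $G_i\in\mathcal A$. By (1), such a family is bounded in every norm $\|\cdot\|_p$.

*The class $\mathcal E$ is closed under products.* By Hölder's inequality, a product of envelopes is an envelope, and a negligible family times a member of $\mathcal E$ is negligible. Also $G_\delta H_\delta=(GH)_\delta$, and $\mathcal A$ is an algebra.

*The class $\mathcal E$ is closed under singular integrals.* The operator $T$ is bounded and commutes with $\Delta_h$, so it preserves negligible families and envelopes. Now apply Proposition 3.

It remains to see that $\mathcal E$ contains the given multipliers, after a shift.

**Lemma 4.** *Let $f$ be an envelope and let $g$ be localized. Then $G(y)=\sum_ng(y-n,\omega_n)$ belongs to $\mathcal A$, and*
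$$(f\otimes_\delta g)(\cdot+\delta\tau)\approx fG_\delta .$$
*Consequently $\mu_\delta(\cdot+\delta\tau)\in\mathcal E$ for every stochastic multiscale function $\mu_\delta$.*

*Proof.* Let $\lfloor y\rfloor\in\mathbb Z^d$ be the coordinatewise integer part of $y$. For $k\in\mathbb Z^d$, let $H_k(y)$ be the term of $G(y)$ with $n=\lfloor y\rfloor-k$. Then $H_k$ is a field of range $|k|+\sqrt d$, and
$$[H_k]_p=\|g\|_{L^p((k+Q)\times\Omega)}$$
decays faster than any power of $\langle k\rangle$. Truncating the series $G=\sum_kH_k$ shows that $G\in\mathcal A$.

With $y=x/\delta+\tau$, we have
$$(f\otimes_\delta g)(x+\delta\tau)-f(x)G_\delta(x)=\sum_k\Big([f]_\delta(\lfloor y\rfloor-k)-f(x)\Big)(H_k)_\delta(x).$$
Put $Q^*=[-1,2]^d$. For every $\tau$, the cube $\delta(\lfloor y\rfloor-k+Q)$ lies in $x+\delta(Q^*-k)$. So the $k$-th coefficient is bounded in modulus by the deterministic function
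$$D_k(x)=\int_{Q^*}|\Delta_{\delta(s-k)}f(x)|\,ds,$$
which satisfies $\|D_k\|_p\lesssim(\delta\langle k\rangle)^\alpha$. By (1), the sum has norm at most
$$\sum_k\|D_k\|_p[H_k]_p\lesssim\delta^\alpha .$$
These bounds also show that all the series converge absolutely almost everywhere.

The last assertion follows because translation preserves $\|\cdot\|_p$, and hence negligibility. ∎

## 5. Proof of Theorem 1

Singular integrals commute with translations. So $h_\delta(\cdot+\delta\tau)$ is built from the families $\mu_\delta^{(j)}(\cdot+\delta\tau)$ by products and singular integrals. By §4 it belongs to $\mathcal E$. That is,
$$h_\delta(\cdot+\delta\tau)=\sum_if_i\,(G_i)_\delta+e_\delta, \tag{11}$$
with finitely many envelopes $f_i$, fields $G_i\in\mathcal A$, and a negligible family $e_\delta$. Define
$$h_0=\sum_iM(G_i)f_i .$$

**(a)** This follows from (11) and (1).

**(b)** Let $\varphi\in C_c^\infty$. By Cauchy–Schwarz, $f_i\varphi\in L^1$ and $\|\Delta_h(f_i\varphi)\|_1\lesssim|h|^\alpha$, with $\alpha$ independent of $\varphi$. So (4) applies to $f_i\varphi$ and $G_i$. The negligible term contributes $\mathbb E|\int e_\delta\varphi|\le\|e_\delta\|_2\|\varphi\|_2$. Removing the shift costs
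$$\mathbb E\Big|\int\big(h_\delta(\cdot+\delta\tau)-h_\delta\big)\varphi\Big|=\mathbb E\Big|\int h_\delta\,\Delta_{-\delta\tau}\varphi\Big|\lesssim\delta\,\|h_\delta\|_2\|\nabla\varphi\|_2 .$$
Altogether,
$$\mathbb E\Big|\int(h_\delta-h_0)\varphi\Big|\le C_\varphi\,\delta^{2\varepsilon}$$
for some $\varepsilon>0$ independent of $\varphi$. Markov's inequality gives (b).

**(c)** Convergence in probability follows from (a), (b) and the density of $C_c^\infty$ in $L^{p'}$.

For almost sure weak convergence we also need almost sure boundedness, which (a) alone does not give. We use the inequality
$$\big||a|^p-|b|^p\big|\le p\,(|a|+|b|)^{p-1}|a-b| .$$
With Hölder's inequality, it shows that $|G_i|^p\in\mathcal A$ and that $\|\Delta_h(|f_i|^p)\|_1\lesssim|h|^\alpha$. Applying (4) to $|f_i|^p$ and $|G_i|^p$ gives
$$\mathbb E\,\Big|\,\|f_i(G_i)_\delta\|_{L^p}^p-\|f_i\|_p^p\,[G_i]_p^p\,\Big|\lesssim\delta^\varepsilon .$$
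By (11) and Markov's inequality, there is therefore a constant $C_p$ such that
$$\mathbb P\big(\|h_\delta\|_{L^p}>C_p\big)\lesssim\delta^\varepsilon .$$

Take $\delta=\lambda^j$. By Borel–Cantelli, almost surely the sequence $(h_{\lambda^j})_j$ is bounded in $L^p$ for every rational $p>1$, and hence for every $p$.

Choose a countable subset of $C_c^\infty$ that is dense in every $L^{p'}$. By (b) and Borel–Cantelli, almost surely $\int h_{\lambda^j}\varphi\to\int h_0\varphi$ for every $\varphi$ in this set. Together with boundedness, this gives weak convergence in every $L^p$. ∎

**Remark.** The only property of the multipliers that we used is $\mu_\delta^{(j)}(\cdot+\delta\tau)\in\mathcal E$. Moreover, Borel–Cantelli needs no independence, so the arrays $\omega$ used at different scales $\lambda^j$ may be coupled arbitrarily.

## 6. Complements

### A formula for the limit

By multilinearity it suffices to treat the case $\mu^{(j)}_\delta(\cdot+\delta\tau)\approx f_j(G_j)_\delta$ for $1\le j\le m$. Let $h_\delta^{(j)}$ be the iterated integral formed from the first $j$ multipliers, and let $h_0^{(j)}$ be its limit. Put $b_1=1$ and $b_i=T_{i-1}h_0^{(i-1)}$ for $i\ge2$. For $i\le j$ put
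$$W_{i,j}=G_j\mathcal T_{j-1}G_{j-1}\cdots\mathcal T_iG_i ,$$
so that $W_{j,j}=G_j$. Induction on $j$, using (8), gives
$$h^{(j)}_\delta(\cdot+\delta\tau)\approx\sum_{i=1}^jf_j\cdots f_i\,b_i\,(W_{i,j})_\delta,\qquad h_0^{(j)}=\sum_{i=1}^jM(W_{i,j})\,f_j\cdots f_i\,b_i. \tag{12}$$

### The Beltrami equation

Let $d=2$, and let $T$ be the Beurling transform. It has kernel $K(z)=-1/(\pi z^2)$ and Fourier multiplier $\bar\xi/\xi$, so it is an isometry of $L^2(\mathbb C)$.

Let $G\in\mathcal A$ satisfy $|G|\le1$. By Lemma 4, this includes the random bump fields of [ARST]. Let $\phi$ satisfy $|\phi|\le\kappa<1$, and assume that $\|\Delta_h(\phi1_B)\|_1\le C_B|h|^\alpha$ for every disc $B$ centred at $0$. Let $F_j$ be the quasiconformal map fixing $0,1,\infty$ with dilatation $\phi(z)G(2^jz)$. Define
$$c_m=M(G\mathcal TG\cdots\mathcal TG)\quad(m\text{ factors }G),\qquad\eta(a)=\sum_{m\ge1}c_ma^m .$$

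**Corollary 5.** *The function $\eta$ is holomorphic in the unit disc, and $|\eta(a)|\le|a|$. Almost surely, $F_j$ converges locally uniformly to the quasiconformal map that fixes $0,1,\infty$ and has dilatation $\eta\circ\phi$.*

We use the following standard facts [AIM, Chapters 3 and 5].

* If $|\mu|\le\kappa1_B$, the principal solution $w=z+O(1/z)$ of $\bar\partial w=\mu\,\partial w$ satisfies $\bar\partial w=\mu+\mu T\mu+\cdots$ and $\partial w=1+T\bar\partial w$.
* These principal solutions form a compact family under locally uniform convergence. So do the maps fixing $0,1,\infty$ whose dilatation is bounded by $\kappa$.
* Two quasiconformal maps have the same dilatation on a domain exactly when they differ there by postcomposition with a conformal map.

*Proof.* For $H\in\mathcal A$, apply (8) to $H-M(H)$, take $\|\cdot\|_2$ norms, and let $\delta\to0$. By (1) and the isometry, $[\mathcal TH]_2=[H-M(H)]_2\le[H]_2$. Hence $|c_m|\le1$, and $\eta$ is holomorphic in the unit disc.

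Fix a disc $B$ centred at $0$ with integer radius. The function $f=\phi1_B$ is an envelope, since $\|\Delta_hf\|_p^p\le2^{p-1}\|\Delta_hf\|_1$. Put $\mu_\delta=f\,G(\cdot/\delta)$. As $G$ is bounded, $\mu_\delta(\cdot+\delta\tau)\approx fG_\delta$.

Let $w_j$ be the principal solution for $\mu_{2^{-j}}$. By Theorem 1 and the remark after it, almost surely the $m$-th term of the series for $\bar\partial w_j$ converges weakly in $L^2$, for every $m$. By (12), the limits $\psi_m$ satisfy
$$\psi_m=c_mf^m+\sum_{l=1}^{m-1}c_lf^l\,T\psi_{m-l}.$$
The $m$-th term has $L^2$ norm at most $\kappa^m|B|^{1/2}$, and so does $\psi_m$. We may therefore sum over $m$. We find that $\bar\partial w_j$ converges weakly to $\psi=\sum_m\psi_m$, and that $\psi=\eta(f)(1+T\psi)$.

Thus every subsequential limit $w$ of $(w_j)$ has dilatation $\eta(f)$, and compactness gives $|\eta(f)|\le\kappa$. Taking $\phi\equiv a$ shows that $|\eta(a)|\le|a|$.

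Now let $F$ be a subsequential limit of $(F_j)$, and pass to a further subsequence along which $w_j\to w$. Each $F_j\circ w_j^{-1}$ is conformal on $w_j(B)$, so $F\circ w^{-1}$ is conformal on $w(B)$. Hence $F$ has dilatation $\eta\circ\phi$ on $B$. Almost surely this holds for all of the countably many discs $B$. The normalization then determines $F$, so the whole sequence converges. ∎

Corollary 5 contains parts (i) and (ii) of [ARST, Theorem 1.6], and it identifies the limiting dilatation without any continuity assumption on $\phi$. Part (iii) of that theorem can be read off from the coefficients $c_m$, which depend only on the law of $G$.

* Suppose $G$ takes i.i.d. symmetric values on the squares $n+Q$. Then $-G$ has the law of $G$, so $c_m=(-1)^mc_m$. Also $G(i\,\cdot)$ has the law of $G$, and $K(iz)=-K(z)$, so $c_m=(-1)^{m-1}c_m$. Hence $\eta=0$, and the limit is the identity.
* Suppose $G=\sum_n\pm g(\cdot-n)$, with independent fair signs and with $g$ real, smooth and supported in $Q$. Then $c_2=\int g\,Tg=\int(\bar\xi/\xi)|\hat g|^2$. Take $g=\chi(z)\cos(N\operatorname{Re}z)$, where $\chi\in C_c^\infty((0,1)^2)$ is nonzero and $0\le\chi\le1$. As $N\to\infty$, we have $c_2\to\frac12\int\chi^2\ne0$. So the limit need not be the identity.
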